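\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\FSym}{\operatorname{FSym}}
\newcommand{\hW}{\widehat W}

\title[Scaling groups of amenable groups]{The scaling groups of finitely generated amenable groups are exactly the $\sigma$-compact subgroups of $\R_{>0}$}
\author{Claude}
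\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dymarz proved that the inclusion of a proper finite-index subgroup in an amenable group is never at bounded distance from a bijection, and asked which amenable groups admit $n$-to-$1$ self-quasi-isometries. The existence of such maps, and of bi-Lipschitz equivalences between finite-index subgroups, is governed by the scaling group of Genevois and Tessera. We prove that a subgroup of $\R_{>0}$ is the scaling group of a finitely generated amenable group if and only if it is $\sigma$-compact. In particular, for every $\Lambda\le\Q_{>0}$ there is a finitely generated amenable group, with subgroups of every finite index, in which two finite-index subgroups are bi-Lipschitz equivalent exactly when the ratio of their indices lies in $\Lambda$.
\end{abstract}

\maketitle

\section{Introduction}

For a set $S$ of vertices in a graph, write $S^{+R}$ for its $R$-neighbourhood and put $\partial S=S^{+1}\setminus S$. A quasi-isometry $f$ between connected graphs of bounded degree is \emph{$\kappa$-scaling} (or quasi-$\kappa$-to-one) if there is $C$ such that
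\begin{equation}\label{eq:scaling}
\bigl|\,|f^{-1}(S)|-\kappa|S|\,\bigr|\le C|\partial S|\qquad\text{for all finite }S .
\end{equation}
For a finitely generated amenable group $G$, the factors $\kappa$ of the scaling quasi-isometries $G\to G$ form a subgroup $\Sc(G)\le\R_{>0}$, the \emph{scaling group} of Genevois and Tessera \cite{GT22}.

Whyte \cite{W} showed that a quasi-isometry is at bounded distance from a bijection exactly when it is $1$-scaling. Dymarz \cite{D05} deduced that the inclusion of a subgroup $H$ of finite index $n>1$ in an amenable group $G$ is never at bounded distance from a bijection. She observed that an $n$-to-$1$ self-quasi-isometry can correct the inclusion, and asked which amenable groups have one. In the present language, $H$ is bi-Lipschitz equivalent to $G$ by \emph{some} map if and only if $n\in\Sc(G)$. This leads to the problem of determining which groups $\Sc(G)$ can occur; see \cite[\S7]{GT22} and \cite[\S1]{L}.

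\subsection*{Previous results}
\begin{itemize}
\item $\Sc(G)=\R_{>0}$ for solvable Baumslag--Solitar groups and for lattices in Carnot groups and in SOL \cite{GT22}.
\item For a nontrivial finite group $F$, the group $\Sc(F\wr\Z)$ is generated by the primes dividing $|F|$ (Dymarz \cite{D10}, using \cite{EFW}; see \cite{GT22} for this formulation). This gave the first quasi-isometric groups that are not bi-Lipschitz equivalent. Finitely presented examples are due to Dymarz, Peng and Taback \cite{DPT}.
\item $\Sc(G)$ is trivial for lamplighters over one-ended finitely presented amenable groups \cite{GT22,GT24}. Dumoncel \cite{Du} has related results for other wreath products.
\item Burago \cite{Bu}, using a construction proposed with Ivanov, has recently given a nilpotent group that is not bi-Lipschitz equivalent to any of its proper finite-index subgroups.
\item Levitin \cite{L} realised every finitely generated subgroup of $\R_{>0}$ as the scaling group of a \emph{space}. That construction does not provide groups.
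\end{itemize}
To my knowledge, the only subgroups of $\R_{>0}$ previously realised by finitely generated amenable groups are $\R_{>0}$ and those generated by a finite, possibly empty, set of primes.

\subsection*{New results}
We solve the realisation problem completely.

\begin{mainthm}\label{thm:A}
A subgroup $\Lambda\le\R_{>0}$ is the scaling group of a finitely generated amenable group if and only if $\Lambda$ is $\sigma$-compact. If it is, there is a finitely generated elementary amenable group $G_\Lambda$ surjecting onto $\Z$ such that $\Sc(G_\Lambda)=\Lambda$ and every quasi-isometry $G_\Lambda\to G_\Lambda$ is scaling.
\end{mainthm}

So every countable subgroup occurs, for instance $\Q_{>0}$, $\langle\sqrt2\rangle$ and $\langle\pi\rangle$. So does the subgroup generated by any Cantor set.

\begin{maincor}\label{cor:B}
Let $\Lambda\le \Q_{>0}$ be any subgroup. The group $G=G_\Lambda$ has subgroups of every finite index, and two finite-index subgroups $H_1,H_2$ are bi-Lipschitz equivalent if and only if $[G:H_1]/[G:H_2]\in\Lambda$. It admits an $n$-to-$1$ self-quasi-isometry if and only if $n\in\Lambda$.
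\end{maincor}

Both equivalences hold in every finitely generated amenable group $G$ with $\Lambda=\Sc(G)\cap\Q$. So the corollary realises every pattern that the group law of $\Q_{>0}$ allows. For $\Lambda=\langle 6\rangle$, the group is bi-Lipschitz equivalent to its subgroups of index $6$, but to none of index $2$ or $3$. For $\Lambda=\langle 3/2\rangle$, it is bi-Lipschitz equivalent to no proper finite-index subgroup, yet its subgroups of index $2$ and $3$ are bi-Lipschitz equivalent to each other. We make no claim of finite presentability.

\subsection*{Method}
In Section~\ref{sec:systems} we express $\log\Lambda$ as the set of parameters $t$ for which an equivariant system of linear equations, in real and integer unknowns, has a bounded solution. In Section~\ref{sec:group} we turn the system into a group. Each unknown becomes a ``register'' which a quasi-isometry can rescale. Each equation becomes a family of lamps, which forces a product of scaling factors to be $1$. Sections~\ref{sec:leaves} and~\ref{sec:rigid} show that every quasi-isometry yields a solution.

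The strategy of first showing that quasi-isometries preserve ``leaves'', and then counting lamp configurations, comes from Genevois and Tessera \cite{GT24}. The use of coarse separation for the first step comes from \cite{GT24,BGT}. We prove the versions that we need.

Besides the elementary facts recalled in Section~\ref{sec:prelim}, we use the following published results. Put $L_p=(\Z/p)\wr\Z$.
\begin{enumerate}
\item[(C1)] $\Sc(L_p)=p^{\Z}$ for $p=2,3$ \cite{D10,GT22}. The groups $\Z$, $L_2$, $L_3$ are pairwise not quasi-isometric \cite{EFW}.
\item[(C2)] Every countable elementary amenable group embeds in a finitely generated elementary amenable group \cite{OO}.
\item[(C3)] There is a finitely presented metabelian group $B$ containing $\Z^n$ for every $n$ \cite{Ba}. We fix such a group $B$.
\item[(C4)] A finitely generated group that is virtually (locally finite)-by-abelian has finite asymptotic dimension \cite{DS}.
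\item[(C5)] (Hex theorem \cite{Ga}.) Colour the integer points of a box in $\R^n$ with colours $1,\dots,n$. Then for some $i$ there is a path of colour $i$, with steps of $\ell^\infty$-length $1$, joining the two faces orthogonal to the $i$th axis.
\end{enumerate}

\section{Scaling maps}\label{sec:prelim}

Being $\kappa$-scaling is stable under bounded perturbation. Scaling factors multiply under composition and are inverted by passing to a quasi-inverse. In each case the new constants depend only on the old ones. On an amenable graph the factor is unique. See \cite[\S3]{GT22} for these facts.

A family of maps is \emph{uniform} if all the constants involved can be chosen independently of the member of the family. We need Whyte's theorem for such families.

\begin{lemma}\label{lem:hall}
For a uniform family of quasi-isometries $\Phi$, with quasi-inverses $\bar\Phi$, between connected graphs of uniformly bounded degree, the following are equivalent.
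\begin{enumerate}
\item[(a)] The maps $\Phi$ are uniformly $1$-scaling.
\item[(b)] There is $R$ such that $|S|\le|\Phi(S)^{+R}|$ and $|T|\le|\bar\Phi(T)^{+R}|$ for all $\Phi$ and all finite $S,T$.
\item[(c)] The maps $\Phi$ are at uniformly bounded distance from bijections.
\end{enumerate}
\end{lemma}

\begin{proof}
Hall's marriage theorem and the Schr\"oder--Bernstein construction give (b)$\Rightarrow$(c). Stability under perturbation gives (c)$\Rightarrow$(a).

Assume (a). By symmetry it suffices to prove the first inequality in (b). Put $T=\Phi(S)$, $a_k=|T^{+k}|$, $b_k=|\Phi^{-1}(T^{+k})|$ and $e_k=a_{k+1}-a_k$. Then $|S|\le b_0$ and $b_k\le a_k+Ce_k$. The image of $\Phi$ is $r$-dense for a uniform $r$, so $e_r\le C'(b_{2r+1}-b_0)$ for a uniform $C'$. Take an integer $R\ge 2r+1+C^2C'$. If $CC'e_k\le e_r$ for some $k\in[2r+1,R)$, then $b_0\le b_k-e_r/C'\le a_k\le a_R$. Otherwise $a_R\ge a_r+Ce_r\ge b_r\ge b_0$.
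\end{proof}

\begin{lemma}\label{lem:product}
Let $\varphi_1,\dots,\varphi_k$ be quasi-isometries between finitely generated amenable groups. Their product is $1$-scaling if and only if each $\varphi_i$ is $\kappa_i$-scaling for some $\kappa_i$, and $\prod\kappa_i=1$. Both implications preserve uniformity, and $|\log\kappa_i|$ is bounded in terms of the quasi-isometry constants and the degrees.
\end{lemma}

\begin{proof}
If $\varphi$ is $\kappa$-scaling then so is $\varphi\times\mathrm{id}$, by summing \eqref{eq:scaling} over slices. Hence scaling factors multiply under products.

Conversely, suppose $\varphi\times\psi$ is $1$-scaling with constant $C$. Choose F\o lner sets $T_i$ in the target of $\psi$ such that $|\psi^{-1}(T_i)|/|T_i|$ converges, say to $r$. Since $\psi$ has bounded fibres and coarsely dense image, $r$ is bounded above and away from $0$ in terms of the constants. Apply \eqref{eq:scaling} to $S\times T_i$, divide by $|T_i|$ and pass to the limit. This gives $\bigl|r|\varphi^{-1}(S)|-|S|\bigr|\le C|\partial S|$, so $\varphi$ is $(1/r)$-scaling. This applies to each factor, and $\prod\kappa_i=1$ by uniqueness.
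\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:A}]
Let $\Lambda_K$ be the set of $\kappa\in[1/K,K]$ for which some $(K,K)$-quasi-isometry $f$ of $G$, with $K$-dense image and $f(1)=1$, satisfies \eqref{eq:scaling} with $C=K$. Any sequence of such maps has a pointwise convergent subsequence. The preimages of a given finite set all lie in one ball, so they stabilise along the subsequence. Thus all the conditions pass to the limit, and $\Lambda_K$ is compact. Finally, $\Sc(G)=\bigcup_{K\in\mathbb N}\Lambda_K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B} from Theorem~\ref{thm:A}]
The surjection onto $\Z$ gives subgroups of every index. The inclusion $\iota_i\colon H_i\to G$ has an exactly $[G:H_i]$-to-$1$ quasi-inverse $\bar\iota_i$, given by a right transversal. So $\varphi\colon H_1\to H_2$ is $1$-scaling if and only if $\iota_2\varphi\bar\iota_1$ is $[G:H_1]/[G:H_2]$-scaling. Now apply Lemma~\ref{lem:hall}.

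An $n$-to-$1$ quasi-isometry is $n$-scaling. Conversely, an $n$-scaling map followed by the inclusion $G\to G\times\Z/n$ is at bounded distance from a bijection. Projecting back to $G$ gives an $n$-to-$1$ quasi-isometry.
\end{proof}

\section{Equivariant linear systems}\label{sec:systems}

\begin{definition}
A \emph{system} $\cS$ consists of the following data:
\begin{itemize}
\item a countable elementary amenable group $P$;
\item a $P$-set $J$ of \emph{variables}, with finitely many orbits and locally finite stabilisers;
\item a $P$-invariant choice of \emph{types} $V_j\le\R$ for $j\in J$, each equal to $\R$ or infinite cyclic;
\item finitely many $P$-orbits of equations $\sum_j n_jw_j+nt=0$, where the sums are finite, the coefficients are integers, and $P$ fixes the parameter $t$.
\end{itemize}
Let $\Theta(\cS)\le\R$ be the group of those $t$ for which there is a \emph{bounded} solution $(w_j)$ with $w_j\in V_j$. The system is \emph{standard} if every type is $\R$, $\Z\log2$ or $\Z\log3$.
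\end{definition}

If $P\le P'$, we can \emph{induce} $\cS$ to $P'$ by taking one copy of $\cS$ for each coset in $P'/P$, all with the same parameter $t$. This does not change $\Theta(\cS)$. By (C2) we may therefore always assume that $P$ is finitely generated. Given two systems, inducing both to the product of their groups and taking the disjoint union realises $\Theta(\cS)\cap\Theta(\cS')$.

\begin{prop}\label{prop:dense}
Let $\Theta\le\R$ be dense and $\sigma$-compact, and let $0<a\in\Theta$. Then $\Theta=\Theta(\cS)$ for a system whose types are $\R$ and $a\Z$.
\end{prop}

\begin{proof}
By rescaling we may assume $a=1$.

\emph{A compact generating set.} Write $\Theta=\bigcup C_n$ with $C_n$ compact. Choose $\theta_0\in\Theta\cap(\frac1{10},\frac15)$ and $\eta_n\in\Theta\cap(0,\frac15-\theta_0)$ with $\eta_n\to0$. The set
\[
C=\theta_0+\bigcup_n\Bigl(\{0,\eta_n\}\cup\bigl((C_n+\Z\eta_n)\cap[0,\eta_n]\bigr)\Bigr)
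\]
is compact, lies in $[\frac1{10},\frac15]$, and generates $\Theta$.

\emph{The group.} Let $\Delta$ be the additive group of $\F_2[x^{\pm1}]$, and let $\Delta_k$ be the span of $1,x,\dots,x^{k-1}$. Embed $\Delta$ in $\F_2[[z]]$ by $x=1+z$, and put $\lambda(\sum c_iz^i)=\sum c_i2^{-i-1}$, where $c_i\in\{0,1\}$. Define
\[
\Omega=C\times\Z\times\Delta,\qquad U=\{(\theta,i,\gamma):\lambda(x^{-i}\gamma)<\theta\},\qquad T(\theta,i,\gamma)=(\theta,i+1,x\gamma).
\]
Then $TU=U$. The group $\Delta$ acts freely on $\Omega$ by translating the last coordinate. Let $\varepsilon_k$ be translation by $x^k$, so that $\varepsilon_k=T^k\varepsilon_0T^{-k}$. Write $\theta(\omega)$ for the first coordinate of $\omega\in\Omega$, and set $h_k=2^{-k}\sum_{\gamma\in\Delta_k}1_U\circ\gamma$. Each $x^{-i}\Delta_k$ maps bijectively onto $\F_2[[z]]/(z^k)$, so
\begin{equation}\label{eq:balanced}
|h_k(\omega)-\theta(\omega)|\le2^{-k}\qquad(\omega\in\Omega).
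\end{equation}

Fix a countable Boolean algebra $\cB$ of subsets of $\Omega$ that is invariant under $\Delta$ and $T^{\pm1}$, contains $U$, and contains a fundamental domain for each finite subgroup of $\Delta$. Let $\Gamma$ be the group of permutations of $\Omega$ that agree with an element of $\Delta$ on each piece of some finite partition of $\Omega$ into members of $\cB$. It is countable and normalised by $T$.

A \emph{level} consists of a finite subgroup $\Delta'\le\Delta$ and a finite $\Delta'$-invariant subalgebra of $\cB$ containing $U$ and a fundamental domain for $\Delta'$. The group $\Delta'$ permutes the atoms of this subalgebra freely. Call its orbits \emph{towers}. The permutations of the atoms that preserve each tower, realised by translations in $\Delta'$, form a finite subgroup of $\Gamma$. Every finite subset of $\Gamma$ lies in such a subgroup. So $\Gamma$ is locally finite, and $P=\Gamma\rtimes\langle T\rangle$ is elementary amenable. Let $\chi\colon P\to\Z$ be the projection.

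Put $\cE=\{gU:g\in\Gamma\}$, which is $P$-invariant. Given finitely many members of $\cE$, there is a level at which each is a union of atoms, with as many atoms in each tower as $U$ has. Hence $\Gamma$ is transitive on ordered pairs of disjoint members of $\cE$.

\emph{The system.} Take variables $u(E,n)$ of type $\Z$, and variables $v(E\sqcup E',n)$, $\xi(p)$, $\zeta(p)$ of type $\R$. Here $E,E'\in\cE$ are disjoint, $n\in\Z$ and $p\in P$. The group $P$ acts on $n$ through $\chi$ and on itself by left multiplication, so all stabilisers lie in $\Gamma$. Impose the three orbits of equations
\begin{align}
u(E,n)&=u(E,n+1),\label{eq:s1}\\
u(E,n)+u(E',n)&=v(E\sqcup E',n),\label{eq:s2}\\
t-u(pU,\chi(p))&=\xi(pT)-\xi(p)+\zeta(p)-\zeta(p\varepsilon_0).\label{eq:s3}
\end{align}
In view of \eqref{eq:s1} we write $u(E)$ for $u(E,n)$.

\emph{Proof that $C\subset\Theta(\cS)$.} Let $d_k=h_{k+1}-h_k=\frac12(h_k\circ\varepsilon_k-h_k)$. Then $|d_k|\le2^{1-k}$, $d_k\circ\varepsilon_k=-d_k$, and $\sum_{k\ge0}d_k=\theta-1_U$. Consider the bounded functions
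\[
\xi_0=\sum_{k\ge0}\sum_{i=1}^kd_k\circ T^i,\qquad \zeta_0=\frac12\sum_{k\ge0}d_k\circ T^k .
\]
They satisfy
\[
\xi_0\circ T^{-1}-\xi_0=\sum_k(d_k-d_k\circ T^k),\qquad \zeta_0-\zeta_0\circ\varepsilon_0=\sum_kd_k\circ T^k .
\]
So for any $\omega\in\Omega$ we get a bounded solution with $t=\theta(\omega)$ by putting $u(E)=1_E(\omega)$, $v(E\sqcup E',n)=1_{E\sqcup E'}(\omega)$, $\xi(p)=\xi_0(p^{-1}\omega)$ and $\zeta(p)=\zeta_0(p^{-1}\omega)$.

\emph{Proof that $\Theta(\cS)\subset\Theta$.} Take a bounded solution, with $|u|\le N$. Average \eqref{eq:s3} over the elements $p=\gamma T^n$ with $\gamma\in\Delta_k$ and $0\le n<k$. This set is invariant under right multiplication by $\varepsilon_0$, so the $\zeta$-terms cancel. The $\xi$-terms telescope. Therefore
\begin{equation}\label{eq:mean}
t=\lim_{k\to\infty}2^{-k}\sum_{\gamma\in\Delta_k}u(\gamma U).
\end{equation}

Fix a large $k$ and a level with group $\Delta_k$. Let $r_\tau$ be the number of atoms of $U$ in the tower $\tau$. By \eqref{eq:balanced}, for large $k$ we have $2N<r_\tau$ and $3r_\tau+3\le2^k$ for every $\tau$. Let $\cE_k\subset\cE$ consist of the unions of atoms that have $r_\tau$ atoms in each tower $\tau$.

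Let $b,b'$ be distinct atoms of one tower. Choose a set $Z$ disjoint from both with $Z\cup b\in\cE_k$, and put
\[
\delta(b,b')=u(Z\cup b)-u(Z\cup b').
\]
Two disjoint choices $Z,Z'$ give the same value. This follows from \eqref{eq:s2}, because
\[
(Z\cup b)\sqcup(Z'\cup b')=(Z\cup b')\sqcup(Z'\cup b).
\]
Any two choices are disjoint from a third, so $\delta$ is well defined. Choosing $Z$ disjoint from three given atoms shows that $\delta(b,b')+\delta(b',b'')=\delta(b,b'')$. Hence $\delta(b,b')=\nu(b)-\nu(b')$ for an integer-valued function $\nu$ on the atoms. Subtracting an integer on each tower, we arrange that $0$ is a median of $\nu$ on each tower. Any two members of $\cE_k$ are connected by exchanges of single atoms within towers. So there is $c\in\Z$ with
\[
u(E)=c+\sum_{b\subset E}\nu(b)\qquad(E\in\cE_k).
\]

Order each tower $\tau$ by the value of $\nu$. Let $E_+$ consist of the top $r_\tau$ atoms of each tower, and $E_-$ of the bottom $r_\tau$ atoms. Then
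\[
\sum_{b\subset E_+\cup E_-}|\nu(b)|=u(E_+)-u(E_-)\le2N .
\]
Since $2N<r_\tau$, in each tower $\nu$ vanishes on some atom of $E_+$ and on some atom of $E_-$. It therefore vanishes on all atoms outside $E_+\cup E_-$, and so $\sum_b|\nu(b)|\le2N$. Choose a point $\omega_b$ in each atom $b$. By \eqref{eq:balanced},
\[
2^{-k}\sum_{\gamma\in\Delta_k}u(\gamma U)=c+\sum_b\nu(b)h_k(\omega_b)
\]
lies within $2N2^{-k}$ of the set $\Z+\{\text{sums of at most $2N$ elements of }\pm C\}$. This set is closed, independent of $k$, and contained in $\Theta$. By \eqref{eq:mean} it contains $t$.
\end{proof}

\begin{prop}\label{prop:standard}
Every $\sigma$-compact subgroup $\Theta\le\R$ equals $\Theta(\cS)$ for a standard system $\cS$.
\end{prop}

\begin{proof}
For $\Theta=\R$ use no equations, and for $\Theta=0$ use the equation $t=0$. In all other cases the $\Q$-span of $\Theta$ has infinite codimension in $\R$. Indeed, otherwise $\R$ would be a countable union of affine images of compact subsets of $\Theta$. By Baire's theorem $\Theta$ would then have interior, and so equal $\R$.

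Choose $a,b>0$ that are $\Q$-linearly independent modulo the span of $\Theta$, $\log2$ and $\log3$. Then
\[
a\Z=(a\Z+\Z\log2)\cap(a\Z+\Z\log3),\qquad \Theta=(\Theta+a\Z)\cap(\Theta+b\Z),
\]
and the four groups in parentheses are dense and $\sigma$-compact. By Proposition~\ref{prop:dense} and the first identity, $a\Z=\Theta(\cS')$ for a standard system $\cS'$, with finitely generated group $P'$ and variable set $J'$. Also $\Theta+a\Z=\Theta(\cS)$ for a system $\cS$ with group $P$, variable set $J$, and types $\R$ and $a\Z$.

We combine these into a standard system over $P\times P'$. Take variables $w(j,p')$ of type $\R$, for $j\in J$ and $p'\in P'$. For each $p'$, impose the equations of $\cS$ on $w(\cdot,p')$. Impose $w(j,p's)=w(j,p')$ for the generators $s$ of $P'$, so that $w(j,p')=w_j$ does not depend on $p'$. For each $j$ of type $a\Z$, add variables $w'(j,j')$, $j'\in J'$, with the types of $\cS'$. For each orbit representative $e$ of the equations of $\cS'$ and each $p'\in P'$, impose the equation $p'e$ on $w'(j,\cdot)$, with its parameter replaced by $w(j,p')$.

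In a bounded solution, these last equations force $w_j\in a\Z$. Conversely, in a bounded solution of $\cS$ the variables of type $a\Z$ take finitely many values, so it extends to a bounded solution of the new system. Thus $\Theta+a\Z$ is realised by a standard system. The same holds for $\Theta+b\Z$, and hence for the intersection $\Theta$.
\end{proof}

\begin{prop}\label{prop:normal}
A standard system can be replaced, without changing $\Theta(\cS)$, by a standard system with the following properties.
\begin{enumerate}
\item[(N1)] The equations are indexed by a $P$-invariant family $\cR$ of $3$-element subsets of $J$. Each $\rho\in\cR$ is either \emph{plain}, with equation $\sum_{j\in\rho}w_j=0$, or \emph{marked}, with equation $t+\sum_{j\in\rho}w_j=0$. There are two disjoint marked triples.
\item[(N2)] The stabiliser of each $j\in J$ has no finite orbit on $J\setminus\{j\}$. The stabiliser of each $\rho\in\cR$ is infinite.
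\item[(N3)] $P$ contains $Y=B\times B$ as a retract, and has a finite generating set each element of which centralises one of the two factors of $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Four new real variables, all of whose triple sums are required to vanish, must equal $0$. Using such zeros, one marked equation in new variables produces a variable equal to $-t$. Plain equations produce negatives, copies and sums of given variables. So each orbit representative of the equations can be replaced by finitely many plain and marked equations on distinct triples, at least one of them marked. The new variables are fixed linear combinations of $t$ and the old ones. Take one translate of this finite collection, with its own new variables, for each element of the group. (If there are no equations, apply this to the equation $0=0$.) Then induce to a finitely generated group. Call the resulting group and variable set $P_0$ and $J_0$.

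Choose an infinite set $E\subset B$ so sparse that $bE\cap E$ is finite for all $b\ne1$. Let $\cD$ be the orbit of $E$ under $\FSym(B)\rtimes B$, where $\FSym$ denotes the group of finitely supported permutations. Each $D\in\cD$ differs by a finite set from one translate $bE$, and has finite intersection with the others. So its stabiliser is $\FSym(D)\times\FSym(B\setminus D)$. The only subsets of $B$ with finite orbit under this stabiliser are $\emptyset$, $B$, $D$ and $B\setminus D$. Of these, only $D$ lies in $\cD$. Put
\[
P=\Bigl(\bigoplus_{J_0}\bigl(\FSym(B)\times\FSym(B)\bigr)\Bigr)\rtimes(P_0\times B\times B),\qquad J=J_0\times\cD\times\cD .
\]
Here $P_0$ permutes the summands and $B\times B$ acts on each summand by conjugation. The group $P$ acts naturally on $J$, the $j$th summand acting on $\{j\}\times\cD\times\cD$. Pull the types back from $J_0$. Place the old equations on $J_0\times\{E\}\times\{E\}$ and take all their $P$-translates.

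Each new equation projects to an old one. So solutions pull back along $J\to J_0$, and they restrict to $J_0\times\{E\}\times\{E\}$. Hence $\Theta(\cS)$ is unchanged.

The stabiliser of $(j,D_1,D_2)$ has trivial image in $B\times B$, and its image in $P_0$ fixes $j$. It is therefore locally finite. It contains every summand other than the $j$th, together with the stabilisers of $D_1$ and $D_2$ in the $j$th. This gives the first part of (N2). The second part holds because $\FSym(E)$, in any summand, fixes $J_0\times\{E\}\times\{E\}$ pointwise.

A marked triple in $J_0\times\{E\}\times\{E\}$ is disjoint from its translate by a nontrivial element of $Y$. This completes (N1). Finally, $P$ is generated by generators of $P_0$, generators of the two copies of $B$, and finitely many transpositions, each in a single copy of $\FSym(B)$. This gives (N3).
\end{proof}

\section{The group}\label{sec:group}

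Let $\Lambda\le\R_{>0}$ be $\sigma$-compact. Fix a standard system $\cS$ satisfying (N1)--(N3) with $\Theta(\cS)=\log\Lambda$. Let $A_j$ be $\Z$, $L_2$ or $L_3$ according as $V_j$ is $\R$, $\Z\log2$ or $\Z\log3$. By (C1), $\log\Sc(A_j)=V_j$. Put
\[
A=\bigoplus_{j\in J}(A_j\times A_j),\qquad H=(A\rtimes P)\times\Z .
\]
The $j$th coordinate $(a_j,a_j')$ of $a\in A$ is its $j$th \emph{register}. For $\rho\in\cR$ put
\[
X_\rho=\prod_{j\in\rho}A_j\quad(\rho\text{ plain}),\qquad X_\rho=\Bigl(\prod_{j\in\rho}A_j\Bigr)\times\Z\quad(\rho\text{ marked}).
\]
The set of \emph{lamps} is $X=P\sqcup\bigsqcup_\rho X_\rho$. Each piece carries its word metric, and distinct pieces are at infinite distance.

The group $H$ acts on $X$ as follows. On the piece $P$ it acts by left multiplication through $H\to P$. On $X_\rho$, an element $a\in A$ acts by left multiplication by $(a_j)_{j\in\rho}$, and $\Z$ translates the last coordinate if $\rho$ is marked. The group $P$ permutes the sets $X_\rho$ by permuting indices. Define
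\[
G=G_\Lambda=M\rtimes H,\qquad M=\bigoplus_X\Z/2 .
\]
This group is elementary amenable and surjects onto $\Z$. It is finitely generated because $P$ has finitely many orbits on $J$ and $H$ has finitely many orbits on $X$.

Write elements of $G$ as $g=(m,a,p,n)$. Call $\pi(g)=p$ the \emph{cursor}. Let $r_\rho(g)\in X_\rho$ be the tuple $(a_j)_{j\in\rho}$, together with $n$ if $\rho$ is marked.

A \emph{site} is an element of the $P$-set $J\sqcup\cR\sqcup P$. Choose orbit representatives, using $1$ for the orbit $P$. The \emph{wall} of a site $s$ with representative $s_0$ is
\[
W_s=\{p\in P:ps_0=s\}.
\]
It is a left coset of one of finitely many locally finite subgroups of $P$, and $W_{ps}=pW_s$. For the natural generating set of $G$, the edges at $g=(m,a,p,n)$ are the following moves:
\begin{enumerate}
\item multiply $(p,n)$ on the right by a generator of $Q=P\times\Z$;
\item if $p\in W_j$, multiply the $j$th register on the right by a generator;
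\item if $p\in W_\rho$, switch the lamp $r_\rho(g)$;
\item switch the lamp $p\in P\subset X$.
\end{enumerate}
In particular $\pi$, the maps $r_\rho$ and the registers are $1$-Lipschitz on $G$.

The \emph{leaves} are the left cosets of $Q$. They are isometrically embedded and are indexed by the pairs $c=(m,a)$. Such a pair has a coordinate at each site: $c_j=(a_j,a_j')$, $c_\rho=m|_{X_\rho}$ and $c_p=m(p)$. Left multiplication respects these coordinates, in the sense that $c_{\pi(g)s}(gg')$ depends only on $g$ and $c_s(g')$.

Write $S\preceq S'$ if $S$ lies in a finite neighbourhood of $S'$. The walls have the following properties.
\begin{enumerate}
\item[(W1)] If $d(g,g')\le R$ and $c_s(g)\ne c_s(g')$, then $\pi(g)\in W_s^{+R}$. Each ball of $P$ meets finitely many walls.
\item[(W2)] There is $R_0$ such that $W_\rho\subset W_j^{+R_0}$ whenever $j\in\rho$. Each $W_\rho$ is unbounded.
\item[(W3)] If $j\in J$ and $W_j\preceq W_s$, then $s=j$.
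\end{enumerate}
Property (W1) is clear from the list of moves, and (W2) follows from equivariance and (N2). For (W3), suppose $W_j\subset W_s^{+R}$ and fix $p\in W_j$. For every $k$ in the stabiliser of $j$, the wall $W_{k^{-1}s}$ passes within $R$ of $p$. So $s$ has a finite orbit under this stabiliser. By (N2) the stabiliser is infinite and has no finite orbit on $J\setminus\{j\}$, hence none on $\cR$ or on $P$. So $s=j$.

\begin{prop}\label{prop:lower}
$\Lambda\subset\Sc(G)$.
\end{prop}

\begin{proof}
Let $(w_j)$ be a bounded solution with parameter $t$. The map $\tau(n)=\lfloor e^{-t}n\rfloor$ is $e^t$-scaling on $\Z$. Choose uniform quasi-isometries $\varphi_j,\varphi_j'$ of $A_j$ that fix the identity and are uniformly $e^{w_j}$-scaling and $e^{-w_j}$-scaling, respectively. For $A_j=\Z$, use the same formula as for $\tau$. For $L_2$ and $L_3$, only finitely many values $w_j$ occur.

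By Lemmas~\ref{lem:hall} and~\ref{lem:product}, there are bijections $\beta_j$ of $A_j\times A_j$ at uniformly bounded distance from $\varphi_j\times\varphi_j'$. After composing with a transposition, we may assume that $\beta_j$ fixes the identity. By the same lemmas and the equations of $\cS$, there are bijections $\gamma_\rho$ of $X_\rho$ at uniformly bounded distance from $\prod_{j\in\rho}\varphi_j$, or from $(\prod_{j\in\rho}\varphi_j)\times\tau$ if $\rho$ is marked. Together with the identity of $P$ they form a bijection $\gamma$ of $X$. Define
\[
f(m,a,p,n)=\bigl(m\circ\gamma^{-1},\ (\beta_j(a_j,a_j'))_j,\ p,\ \tau(n)\bigr).
\]

Moves of kinds (1), (2) and (4) clearly change $f(g)$ by a bounded amount. A move of kind (3) changes $f(g)$ by switching the lamp $\gamma_\rho(r_\rho(g))$, which is at bounded distance from $r_\rho(f(g))$. By (W2), the walls $W_j$ with $j\in\rho$ pass near the cursor. So in boundedly many moves we can adjust these registers and the $\Z$-coordinate, switch the lamp, and undo the adjustments. Thus $f$ is coarsely Lipschitz.

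The same argument applies to the map built from $\gamma^{-1}$, the $\beta_j^{-1}$ and a quasi-inverse of $\tau$. That map is a quasi-inverse of $f$, so $f$ is a quasi-isometry. Finally, $f$ permutes the lines $\{(m,a,p)\}\times\Z$ bijectively and acts on each by $\tau$. Summing \eqref{eq:scaling} over these lines shows that $f$ is $e^t$-scaling.
\end{proof}

\section{Quasi-isometries preserve leaves}\label{sec:leaves}

A set is \emph{$r$-connected} if any two of its points are joined by a chain in the set with steps of length at most $r$. Call a family of subsets of a graph \emph{$n$-thin} if for every $r$ there is $D$ with the following property: each member can be coloured with $n$ colours so that its monochromatic $r$-connected subsets have diameter at most $D$. A family is \emph{thin} if it is $n$-thin for some $n$. In other words, it has uniformly finite asymptotic dimension. Being $n$-thin passes to subsets, to $R$-neighbourhoods, and to preimages under uniform quasi-isometric embeddings.

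\begin{lemma}\label{lem:thin}
For fixed $r$ and $R$, the $r$-connected subsets of the sets $\pi^{-1}(W_s^{+R})$, where $s$ ranges over all sites, form a thin family.
\end{lemma}

\begin{proof}
The set $\pi^{-1}(W_s^{+R})$ is the $R$-neighbourhood of a coset of $\pi^{-1}(K)$, where $K$ is one of finitely many locally finite subgroups of $P$. An $r$-connected subset of it lies in the $R$-neighbourhood of a coset of the subgroup $N$ generated by the elements of $\pi^{-1}(K)$ of length at most $2R+r$. The group $N$ is finitely generated, so $\pi(N)$ is finite. Also $\ker\pi=M\rtimes(A\times\Z)$ is (locally finite)-by-abelian. By (C4), $N$ has finite asymptotic dimension. The same holds for the metric induced from $G$, which is coarsely equivalent to a word metric on $N$.
\end{proof}

We give $Y=B\times B$ the sum of the word metrics of its factors.

\begin{lemma}\label{lem:nonsep}
\textup{(i)} The members of a thin family of subsets of $B$, or of $Y$, do not contain arbitrarily large balls.

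\textup{(ii)} For a thin family of subsets $\Sigma\subset Y$ there is $D$ such that any two points at distance greater than $D$ from a member $\Sigma$ are joined by a path avoiding $\Sigma$.
\end{lemma}

\begin{proof}
Let the family be $n$-thin. Fix an embedding $\iota\colon\Z^n\to B$, and put $r=1+\max\{|\iota(v)|:\|v\|_\infty\le1\}$. Colour each $\Sigma^{+r}$ with $n$ colours so that monochromatic $r$-connected sets have diameter at most $D_0$. Choose $k$ such that $|\iota(v)|>D_0$ whenever $\|v\|_\infty\ge k$. Let $I=\{0,\dots,k\}^n$ and $D_1=\max_{v\in I}|\iota(v)|$. By (C5), no member contains a translate of $\iota(I)$, or of $\iota(I)\times\{1\}$ in the case of $Y$. This proves (i).

For (ii), first let $y=(b,c)$ and $y'=(b',c)$ be at distance greater than $D_1$ from $\Sigma$. Choose a path $b=b_0,\dots,b_l=b'$ in $B$, and map $I\times\{0,\dots,l\}$ to $Y$ by $(v,i)\mapsto(b_i,c\,\iota(v))$. Neighbouring points of the box go to points at distance at most $r$. Pull back the colouring, giving colour $n+1$ to the points mapped outside $\Sigma^{+r}$. By the choice of $k$, no path of colour $i\le n$ crosses the box in direction $i$. So a path of colour $n+1$ crosses it in the last direction. Join the consecutive image points by geodesics, and join the two ends to $y$ and $y'$ by geodesics of length at most $D_1$. The resulting path avoids $\Sigma$. The same argument applies to two points with equal first coordinates.

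Apply (i) to the sets $\Sigma^{+D_1}$. There is $D_2$ such that every point of $Y$ is within $D_2$ of a point outside $\Sigma^{+D_1}$. Now let $(b,c)$ and $(b',c')$ be at distance greater than $D=D_1+D_2$ from $\Sigma$. Choose $(b'',c'')\notin\Sigma^{+D_1}$ within $D_2$ of $(b',c)$. The five points
\[
(b,c),\quad(b,c''),\quad(b'',c''),\quad(b'',c'),\quad(b',c')
\]
lie outside $\Sigma^{+D_1}$, and consecutive ones share a coordinate. The first case joins them.
\end{proof}

\begin{lemma}\label{lem:leaf}
For every $K$ there is $D$ such that the image of any $(K,K)$-quasi-isometric embedding $F\colon Y\to G$ lies within distance $D$ of a leaf.
\end{lemma}

\begin{proof}
All constants below depend only on $K$. Let $\ell\ge1$ bound the lengths of the relators in a finite presentation of $Y$. For a site $s$, let $\Sigma_s$ be the set of endpoints of the edges of $Y$ along which $c_s\circ F$ changes. By (W1), $\pi F(\Sigma_s)\subset W_s^{+2K}$. By Lemma~\ref{lem:thin}, the $\ell$-connected components $\Sigma$ of the sets $\Sigma_s$, for all $s$ and $F$, form a thin family.

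Regard $c_s\circ F$ as a $0$-cochain with values in the free abelian group on its set of values. Its coboundary is the sum of its restrictions $\omega_\Sigma$ to the edges of the components $\Sigma$ of $\Sigma_s$. A relator loop meets at most one component, so each $\omega_\Sigma$ sums to zero around every relator loop. Hence the sum of $\omega_\Sigma$ along a path depends only on the endpoints. By Lemma~\ref{lem:nonsep}(ii), this sum vanishes when both endpoints are far enough from $\Sigma_s$. So there is $D'$ such that $c_s\circ F$ is constant outside
\[
Z_s=\{y\in Y:\pi F(y)\in W_s^{+D'}\}.
\]
The connected subsets of the sets $Z_s$ form a thin family. By Lemma~\ref{lem:nonsep}(i), there is $D''$ such that every point of $Y$ is within $D''$ of $Y\setminus Z_s$. Let $c_s^*$ be the value of $c_s\circ F$ on $Y\setminus Z_s$.

We claim that $c^*=(c_s^*)$ is a leaf at bounded distance from each $F(y)$. The definition of $c^*$ is equivariant under left multiplication, so we may assume $F(y)=1$. If $W_s$ misses the $D'$-ball about $1$, then $y\notin Z_s$ and $c_s^*$ is trivial. For each of the finitely many remaining sites, $c_s^*$ is the $s$-coordinate of an element of length at most $KD''+K$. So $c^*$ belongs to a finite set of leaves that depends only on $K$. This proves the claim.
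\end{proof}

\begin{prop}\label{prop:leaves}
Every quasi-isometry of $G$ is at bounded distance from one of the form $(c,q)\mapsto(\alpha(c),f_c(q))$, where $\alpha$ is a bijection of the set of leaves and the $f_c$ are uniform quasi-isometries of $Q$.
\end{prop}

\begin{proof}
Let $f$ be a quasi-isometry. The subgroup $Y$ is a retract of $G$, so it is undistorted. By Lemma~\ref{lem:leaf}, each $f(gY)$ lies uniformly close to a leaf.

Let $B'$ be a factor of $Y$. The set $f(gB')$ cannot lie in finite neighbourhoods of two distinct leaves. Indeed, if the leaves differ at the site $s$, then $\pi f(gB')\preceq W_s$ by (W1). Lemma~\ref{lem:thin} would then make $\{B'\}$ a thin family, contrary to Lemma~\ref{lem:nonsep}(i).

By (N3), each generator $q$ of $Q$ centralises a factor $B'$, so $gB'$ and $gqB'$ are at finite Hausdorff distance. Therefore $f(gY)$ and $f(gqY)$ lie close to the same leaf. It follows that $f$ sends each leaf $c$ uniformly close to a unique leaf $\alpha(c)$. The same holds for a quasi-inverse of $f$, and uniqueness shows that $\alpha$ is bijective.
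\end{proof}

\section{Every quasi-isometry gives a solution}\label{sec:rigid}

Together with Proposition~\ref{prop:lower}, the next result completes the proof of Theorem~\ref{thm:A}.

\begin{prop}
Every quasi-isometry $f$ of $G$ is $\kappa$-scaling for some $\kappa\in\Lambda$.
\end{prop}

\begin{proof}
We may assume that $f$ and a quasi-inverse $\bar f$ have the form in Proposition~\ref{prop:leaves}. Everything proved for $f$ also holds for $\bar f$, and we mark the corresponding objects with bars. Choose $R$ such that both maps send adjacent points to points at distance at most $R$. We write $\approx$ for equality up to an error bounded in terms of $G$, $f$ and $\bar f$ only.

\medskip\noindent\emph{Step 1: registers.}
Put $\hW_s=W_s\times\Z\subset Q$. Let the leaves $c,c'$ differ by a generator in register $j$, and let $s$ be any site at which $\alpha(c)$ and $\alpha(c')$ differ. The points $(c,q)$ and $(c',q)$ are adjacent for all $q\in\hW_j$. So (W1) gives $f_c(\hW_j)\preceq\hW_s$.

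Every wall lies in a finite neighbourhood of the wall of a variable, by (W2) or because it is a single point. Choose $j'\in J$ with $\hW_s\preceq\hW_{j'}$. The same reasoning for $\bar f$ gives $j''\in J$ with $\bar f_{\alpha(c)}(\hW_{j'})\preceq\hW_{j''}$. Then $\hW_j\preceq\hW_{j''}$, so $j''=j$ by (W3). Hence
\[
\hW_{j'}\preceq f_c(\hW_j)\preceq\hW_s ,
\]
and $s=j'$ by (W3). Thus $s$ is the unique variable for which $\hW_s$ is at finite Hausdorff distance from $f_c(\hW_j)$. Call it $\sigma_c(j)$. The map $\sigma_c\colon J\to J$ is a bijection with inverse $\bar\sigma_{\alpha(c)}$.

We have $\sigma_{c'}(j)=\sigma_c(j)$, since each is the only site at which $\alpha(c)$ and $\alpha(c')$ differ. Consequently any change of register $j$ alone in $c$ changes exactly the register $\sigma_c(j)$ in $\alpha(c)$.

Consider four leaves forming a rectangle in two registers $j\ne k$. Their images form a $4$-cycle in which each step changes one register and consecutive steps change different registers. Opposite steps must then change the same register. So $\sigma_c=\sigma_m$ depends only on $m$, where $c=(m,a)$. We conclude that
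\[
\alpha(m,a)=(\mu(m),b),\qquad\text{where}\quad(b_{\sigma_m(j)},b'_{\sigma_m(j)})=\beta_{m,j}(a_j,a'_j),
\]
for some maps $\mu$ and $\beta_{m,j}$. Since $\alpha^{-1}$ has the same form, all these maps are bijections. Registers are $1$-Lipschitz on $G$, so the maps $\beta_{m,j}$ and their inverses are $R$-Lipschitz.

\medskip\noindent\emph{Step 2: lamps.}
For $x\in X$, put $L(m,x)=\mu(m+\delta_x)-\mu(m)\in M$. We identify this element with its support, a finite nonempty subset of $X$. By considering a path of length at most $R$ between the images of two adjacent points, we obtain:
\begin{itemize}
\item[$(\dagger)$] If $x$ can be switched at $g=(m,a,p,n)$, then every $x'\in L(m,x)$ can be switched at some point within distance $R$ of $f(g)$.
\end{itemize}
Note that $L(m,x)$ does not depend on $(a,p,n)$. Write $\tau(m,a,p,n)$ for the $\Z$-coordinate of $f(g)$.

First let $x=p\in P$. In $(\dagger)$, both $a$ and $n$ are arbitrary. By Step~1, the registers of $f(g)$ are then arbitrary too. So $L(m,p)$ meets no $X_\rho$, that is, $L(m,p)\subset P$. Choose $\psi_m(p)\in L(m,p)$. Then
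\begin{equation}\label{eq:psi}
\pi f(m,a,p,n)\approx\psi_m(p).
\end{equation}
The same holds for $\bar f$. So the maps $\psi_m$ are uniform quasi-isometries of $P$, and the maps $\tau(m,a,p,\cdot)$ are uniform quasi-isometries of $\Z$.

Now let $x\in X_\rho$. In $(\dagger)$, $p$ ranges over the unbounded set $W_\rho$, so $L(m,x)$ misses $P$ by \eqref{eq:psi}. Suppose that it meets $X_{\rho'}$. The registers of $g$ outside $\rho$ are arbitrary, so $\rho'\subset\sigma_m(\rho)$. Both sets have three elements, so $\rho'=\sigma_m(\rho)$. If $\rho$ is plain, then $n$ is also arbitrary, so $\rho'$ is plain. Using $\bar f$ as well, we see that $\sigma_m$ permutes the plain triples and permutes the marked triples. Moreover, $(\dagger)$ gives
\begin{equation}\label{eq:reading}
d\bigl(x',r_{\rho'}(f(g))\bigr)\le R\qquad\text{if }p\in W_\rho,\ r_\rho(g)=x,\ x'\in L(m,x).
\end{equation}
So for $p\in W_\rho$, the point $r_{\rho'}(f(g))$ is determined up to $2R$ by $m$ and $r_\rho(g)$. This has two consequences.

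First, for $j\in\rho$, the first component of $\beta_{m,j}(a_j,a_j')$ is $\approx\varphi_{m,j}(a_j)$, where $\varphi_{m,j}(a_j)$ denotes the first component of $\beta_{m,j}(a_j,1)$. The same holds for $\beta_{m,j}^{-1}$. So the maps $\varphi_{m,j}\colon A_j\to A_{\sigma_m(j)}$ are uniform quasi-isometries. By (C1), $A_{\sigma_m(j)}=A_j$.

Second, if $\rho$ is marked and $p\in W_\rho$, then up to bounded error $\tau(m,a,p,n)$ depends only on $m$, $n$ and the registers in $\rho$. Fix disjoint marked triples $\rho_1,\rho_2$. Every $p\in P$ is at uniformly bounded distance from both $W_{p\rho_1}$ and $W_{p\rho_2}$, and $\tau$ is coarsely Lipschitz in $p$. So, up to bounded error, $\tau(m,\cdot,p,n)$ depends only on the registers in $p\rho_1$, and also only on those in $p\rho_2$. Given two elements of $A$, there is a third that agrees with the first on $p\rho_1$ and with the second on $p\rho_2$. Therefore
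\begin{equation}\label{eq:tau}
\tau(m,a,p,n)\approx\tau_{m,p}(n):=\tau(m,1,p,n)\qquad\text{for all }m,a,p,n .
\end{equation}
Also $\tau_{m,p}\approx\tau_{m,p'}$ whenever $p$ and $p'$ lie in the wall of the same marked triple.

Choose $p_\rho\in W_\rho$ for each marked $\rho$. Define $\Phi_m\colon X\to X$ by
\[
\Phi_m|_P=\psi_m,\qquad
\Phi_m|_{X_\rho}=\begin{cases}\prod_{j\in\rho}\varphi_{m,j}&\rho\text{ plain},\\[2pt] \bigl(\prod_{j\in\rho}\varphi_{m,j}\bigr)\times\tau_{m,p_\rho}&\rho\text{ marked}.\end{cases}
\]
This map permutes the pieces of $X$ by uniform quasi-isometries. By $(\dagger)$ and \eqref{eq:reading},
\begin{equation}\label{eq:support}
x'\approx\Phi_m(x)\qquad\text{for all }x'\in L(m,x).
\end{equation}
The map $\bar\Phi_{\mu(m)}$ is a uniform quasi-inverse of $\Phi_m$. On $P$ this follows from \eqref{eq:psi}. On $X_\rho$ it follows because, for $\pi(g)\in W_\rho$, we have $\Phi_m(r_\rho(g))\approx r_{\rho'}(f(g))$ and $\pi f(g)\in W_{\rho'}^{+R}$.

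\medskip\noindent\emph{Step 3: $\Phi_m\approx\Phi_0$.}
By \eqref{eq:support}, there is $R'$ such that $L(m,x)$ and $L(m,y)$ are disjoint for every $m$ whenever $d(x,y)>R'$. For such $x$ and $y$, the definition of $L$ gives
\[
L(m,x)+L(m+\delta_y,x)=L(m,y)+L(m+\delta_x,y)\qquad\text{in }M .
\]
Apply the disjointness at the four configurations $m$, $m+\delta_x$, $m+\delta_y$ and $m+\delta_x+\delta_y$, using $L(m'+\delta_z,z)=L(m',z)$. Each term on the left is then disjoint from each term on the right. So both sides vanish, and $L(m+\delta_y,x)=L(m,x)$.

Hence $L(m,x)=L(m^x,x)$, where $m^x$ is the restriction of $m$ to the $R'$-ball about $x$. In particular $\Phi_m(x)\approx\Phi_{m^x}(x)$. If $d(x,y)\le R'$, then for any $m'$ we have
\[
\Phi_{m'}(x)\approx\Phi_{m'}(y)\approx\Phi_{m'+\delta_y}(y)\approx\Phi_{m'+\delta_y}(x),
\]
where the middle step uses \eqref{eq:support} and $L(m',y)=L(m'+\delta_y,y)$. The support of $m^x$ has bounded size, so $\Phi_{m^x}(x)\approx\Phi_0(x)$.

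\medskip\noindent\emph{Step 4: counting.}
By Step~3 and \eqref{eq:support}, there is $R''$ such that $L(m,x)$ lies in the $R''$-ball about $\Phi_0(x)$, for all $m$ and $x$. So if $m$ is supported in a finite set $S\subset X$, then $\mu(m)-\mu(0)$ is supported in $\Phi_0(S)^{+R''}$. There are $2^{|S|}$ such configurations $m$, and $\mu$ is injective. Therefore
\[
|S|\le|\Phi_0(S)^{+R''}| .
\]
The same argument applies to $\bar\Phi_{\mu(0)}$. By Lemma~\ref{lem:hall}, $\Phi_0$ is uniformly $1$-scaling on the pieces of $X$, and $\psi_0\approx\psi$ for a bijection $\psi$ of $P$.

Apply Lemma~\ref{lem:product} on each $X_\rho$. For every $j$ that occurs in an equation, $\varphi_{0,j}$ is $\kappa_j$-scaling for some $\kappa_j\in\Sc(A_j)$, and the numbers $w_j=\log\kappa_j\in V_j$ are bounded. Put $w_j=0$ for the other variables.

Every $p\in P$ lies in the wall of a marked triple, so the maps $\tau_{0,p}$ are scaling with uniform constants. Any two of them are at finite distance from each other, because $\tau$ is coarsely Lipschitz in $p$. So they have a common factor $\kappa$. By Lemma~\ref{lem:product},
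\[
\sum_{j\in\rho}w_j=0\quad(\rho\text{ plain}),\qquad \log\kappa+\sum_{j\in\rho}w_j=0\quad(\rho\text{ marked}).
\]
Thus $\log\kappa\in\Theta(\cS)$, that is, $\kappa\in\Lambda$.

Finally, Step~3 gives $\psi_m\approx\psi$ and $\tau_{m,p}\approx\tau_{0,p}$. With \eqref{eq:psi} and \eqref{eq:tau}, this yields
\[
f(c,p,n)\approx\bigl(\alpha(c),\psi(p),\tau_{0,p}(n)\bigr).
\]
The map on the right permutes the lines $\{(c,p)\}\times\Z$ bijectively and is uniformly $\kappa$-scaling on them. Summing \eqref{eq:scaling} over the lines shows that it is $\kappa$-scaling. Hence so is $f$.
\end{proof}

\begin{thebibliography}{GT24}

\bibitem[Ba]{Ba} G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. 35 (1972), 61--62.

\bibitem[BGT]{BGT} O.~Bensaid, A.~Genevois and R.~Tessera, \emph{Coarse separation and large-scale geometry of wreath products}, preprint, 2024.

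\bibitem[Bu]{Bu} D.~Burago, \emph{Quasi-isometric lattices that are not bi-Lipschitz equivalent}, arXiv:2611.39122.

\bibitem[DS]{DS} A.~Dranishnikov and J.~Smith, \emph{Asymptotic dimension of discrete groups}, Fund. Math. 189 (2006), 27--34.

\bibitem[Du]{Du} V.~Dumoncel, \emph{Analytic, geometric and measured aspects of lamplighter-like groups}, Ph.D. thesis, Universit\'e Paris Cit\'e, 2026, arXiv:2609.33756.

\bibitem[D05]{D05} T.~Dymarz, \emph{Bijective quasi-isometries of amenable groups}, in Geometric methods in group theory, Contemp. Math. 372, Amer. Math. Soc., 2005.

\bibitem[D10]{D10} T.~Dymarz, \emph{Bilipschitz equivalence is not equivalent to quasi-isometric equivalence for finitely generated groups}, Duke Math. J. 154 (2010), 509--526.

\bibitem[DPT]{DPT} T.~Dymarz, I.~Peng and J.~Taback, \emph{Bilipschitz versus quasi-isometric equivalence for higher rank lamplighter groups}, 2015, MR3318424.

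\bibitem[EFW]{EFW} A.~Eskin, D.~Fisher and K.~Whyte, \emph{Coarse differentiation of quasi-isometries II: Rigidity for Sol and lamplighter groups}, Ann. of Math. 177 (2013), 869--910.

\bibitem[Ga]{Ga} D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly 86 (1979), 818--827.

\bibitem[GT22]{GT22} A.~Genevois and R.~Tessera, \emph{Measure-scaling quasi-isometries}, Geom. Dedicata 216 (2022), arXiv:2105.04883.

\bibitem[GT24]{GT24} A.~Genevois and R.~Tessera, \emph{Asymptotic geometry of lamplighters over one-ended groups}, Invent. Math. 238 (2024).

\bibitem[L]{L} D.~Levitin, \emph{Metric spaces of arbitrary finitely-generated scaling group}, arXiv:2205.04367.

\bibitem[OO]{OO} A.~Yu.~Olshanskii and D.~V.~Osin, \emph{A quasi-isometric embedding theorem for groups}, Duke Math. J. 162 (2013), 1621--1648.

\bibitem[W]{W} K.~Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999), 93--112.

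\end{thebibliography}

\end{document}
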